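# A short proof of the Gaussian limit theorem for stabilizing random measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the main theorems of Baryshnikov and Yukich on stabilizing random measures: the limiting mean and covariance, the Gaussian limit for Poisson and binomial input, and nondegeneracy. One covariance computation drives the argument. The Poisson limit then follows from Lyapunov's theorem, and the binomial limit from a bounded change of measure. Both hold under weaker assumptions than the original ones.

## 1. Introduction

Give each point of a Poisson or i.i.d. (binomial) sample a score determined by the nearby points. Baryshnikov and Yukich [BY, Theorems 2.1–2.5] proved that the resulting random measure has Gaussian fluctuations, with an explicit covariance.

**Known proofs.**

- In [BY], normality comes from a cluster expansion of the cumulants of all orders. The binomial case uses a coupling of add-one costs at two sample sizes, and nondegeneracy uses a martingale argument. These two steps import arguments from [PY1], which builds on [KL].
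- Penrose [P2] replaces cumulants by Stein's method for dependency graphs, as developed in [PY2]. His binomial step is a further series of second-moment computations, under additional binomial stabilization and moment assumptions. He allows stabilization tails of order $t^{-q}$, with $p>3$ moments and $q>d(150+6/p)$.
- Stein-type bounds in terms of difference operators give normality with rates [LSY, TY]. Cumulants, combined with truncation and comparison of variances, handle dependent input [BYY].
- The most elementary approach I know is Trinh's [T], under different hypotheses on add-one costs. He approximates by independent blocks using the Poincaré inequality, first for homogeneous and then for inhomogeneous input. This does not give the covariance formula of [BY], and the binomial step is quoted from [P1, Theorem 2.16].

**What is new.** The proof below has three simplifications.

1. The limiting covariance is unchanged by any growing cut-off of the scores. So the computation that gives the variance formula also justifies the approximation by independent blocks. No cumulants, Stein's method or Poincaré inequality are needed.
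2. The binomial limit is deduced from the Poisson limit by a likelihood ratio. No correlations or add-one costs are estimated for binomial samples.
3. Nondegeneracy follows from the Mecke formula and Cauchy–Schwarz.

Both central limit theorems are obtained with $p>2$ moments and tails of order $t^{-q}$, for any $q>dp/(p-2)$. Their hypotheses concern Poisson processes only, and the slow-variation assumption of [BY] is dropped. To my knowledge the binomial theorem is new in this generality. We obtain no rates of convergence.

Several ideas are borrowed. The local coupling and pair-correlation bound are standard in this subject [BY, P2]. Blocking goes back to Bernstein and is used in [T]. Conditioning a joint normal limit on the Poisson count, and first leaving out a set of positive mass, are classical in statistics [H, BM, GMZ]; see [S] for a recent fixed-count transfer in Euclidean optimization. No result of these papers is used.

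**Tools.** Besides basic measure theory and Lyapunov's central limit theorem, we use two textbook facts. The first is the Mecke formula [LP]: for a Poisson process $\mathcal P$ with intensity measure $\mu$, and $h$ nonnegative or integrable,
$$E\sum_{z\in\mathcal P}h(z,\mathcal P)=\int E\,h(z,\mathcal P\cup z)\,\mu(dz).$$
The second is the local limit theorem for the Poisson law, a consequence of Stirling's formula:
$$\sup_{k\in\mathbb Z}\Big|\sqrt{2\pi m}\;P(\mathrm{Po}(m)=k)-e^{-(k-m)^2/(2m)}\Big|\to0\qquad(m\to\infty).\tag{1}$$
One clause on binomial variances also uses Burkholder's inequality $\|\sum d_i\|_4^2\le C\sum\|d_i\|_4^2$ for martingale differences.

## 2. The theorem

Let $\kappa$ be a bounded, almost everywhere continuous probability density on $\mathbb R^d$, with $A=\{\kappa>0\}$ bounded. Let $\mathcal P_\lambda$ be a Poisson process of intensity $\lambda\kappa$, and let $\mathcal X_n=\{X_1,\dots,X_n\}$ be an i.i.d. sample from $\kappa$. Throughout, $\varepsilon=\lambda^{-1/d}\le1$, and $\lambda=n$ for binomial input. Balls $B_t(z)$ are open, and $B_t=B_t(0)$.

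A *score* is a jointly measurable real function $\xi_x(z,\mathcal Y)$ of $x\in A$, $z\in\mathbb R^d$ and a finite set $\mathcal Y$, such that
$$\xi_x(z,\mathcal Y)=\xi_x(z,\mathcal Y\cup z)=\xi_x(0,\mathcal Y-z).$$
This is $\xi(x;z,\mathcal Y)$ in [BY, §2.3.2]. Put $\xi^t_x(z,\mathcal Y)=\xi_x(z,\mathcal Y\cap B_t(z))$ for $0<t\le\infty$, and
$$F_\lambda(\mathcal X)=\sum_{x\in\mathcal X}\xi_x(x/\varepsilon,\mathcal X/\varepsilon),\qquad F_\lambda=F_\lambda(\mathcal P_\lambda),\qquad \hat F_n=F_n(\mathcal X_n).$$
A test function $f$ is absorbed by using the score $f(x)\xi_x$.

Points may carry i.i.d. marks. Each inserted point then receives an independent mark, over which expectations and integrals also average. Nothing else changes, so we omit marks from the notation.

Let $\Pi$ be a unit-rate Poisson process on $\mathbb R^d\times(0,\infty)$, and set
$$\mathcal P^{x,\varepsilon}=\{z:(z,h)\in\Pi,\ h\le\kappa(x+\varepsilon z)\},\qquad \mathcal H_x=\mathcal P^{x,0}.$$
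Then $\mathcal P^{x,\varepsilon}$ has the law of $(\mathcal P_\lambda-x)/\varepsilon$, and $\mathcal H_x$ is homogeneous with intensity $\kappa(x)$.

Given $x$, call a locally finite set $\mathcal Y\subset W$ *$t$-stable in $W$* if $\xi_x(0,\cdot)$ is constant on the finite subsets of $W$ that agree with $\mathcal Y$ in $B_t$. The hypotheses are the following, for all $x\in A$ and $0<\varepsilon\le 1$.

- **(H)** Almost surely, $\mathcal H_x$ is $t$-stable in $\mathbb R^d$ for some finite $t$.
- **(M$_p$)** $\|\xi_x^t(0,\mathcal P^{x,\varepsilon}\cup\mathcal Y)\|_p\le M$ for a constant $M$, all $t\le\infty$, and all $\mathcal Y\subset(A-x)/\varepsilon$ with at most one point.
- **(S$_p$)** Outside an event of probability at most $r(t)$, the set $\mathcal P^{x,\varepsilon}$ is $t$-stable in $(A-x)/\varepsilon$. Here $r\le1$ is a fixed nonincreasing function, and $\psi=r^{1-2/p}$ satisfies $\int_0^\infty\psi(t)t^{d-1}dt<\infty$.

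By the Mecke formula, an almost sure property of $\Pi$ survives the insertion of a point at almost every location. So (H) also holds for $\mathcal H_x\cup z$, for almost every $z$. On infinite sets we may therefore put $\xi_x=\lim_{t\to\infty}\xi_x^t$, and define
$$V(x)=E\,\xi_x(0,\mathcal H_x)^2+\kappa(x)\int\Big(E\big[\xi_x(0,\mathcal H_x\cup z)\,\xi_x(z,\mathcal H_x\cup0)\big]-\big(E\,\xi_x(0,\mathcal H_x)\big)^2\Big)dz,$$
$$\Delta(x)=\xi_x(0,\mathcal H_x)+\sum_{z\in\mathcal H_x}\big(\xi_x(z,\mathcal H_x\cup0)-\xi_x(z,\mathcal H_x)\big),$$
$$\sigma^2=\int_A V(x)\kappa(x)\,dx,\qquad \alpha=\int_A E\Delta(x)\,\kappa(x)\,dx.$$
Convergence of these expressions is shown in Section 3.

**Theorem.** *Assume (H).*

**(a)** *If (M$_p$) holds for some $p>1$, then $EF_\lambda/\lambda\to\int_A E\,\xi_x(0,\mathcal H_x)\,\kappa(x)\,dx$. If the summands of $\hat F_n$ are bounded in $L^p$, then $E\hat F_n/n$ has the same limit.*

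*Now assume (M$_p$) and (S$_p$) for some $p>2$.*

**(b)** *$\operatorname{Var}F_\lambda/\lambda\to\sigma^2$ and $(F_\lambda-EF_\lambda)/\sqrt\lambda\Rightarrow\mathcal N(0,\sigma^2)$.*

**(c)** *$(\hat F_n-E\hat F_n)/\sqrt n\Rightarrow\mathcal N(0,\sigma^2-\alpha^2)$. Moreover, $\operatorname{Var}\hat F_n/n\to\sigma^2-\alpha^2$ under either of the conditions*
$$\textbf{(B1)}\ \ \sup_n E|F_n(\mathcal X_n)-F_n(\mathcal X_{n-1})|^4<\infty,\qquad\quad\textbf{(B2)}\ \ \psi(t)=o(t^{-3d/2}).$$

**(d)** *Let $X$ have density $\kappa$ and be independent of $\Pi$. If $\Delta(X)$ is not almost surely constant, then $\sigma^2-\alpha^2>0$.*

Section 7 checks that this contains Theorems 2.1–2.5 of [BY].

## 3. Means and covariances

Let $x\in A$ be a continuity point of $\kappa$. Almost surely, $\Pi$ has finitely many points in each set $B_t\times(0,\sup\kappa]$, and none at height $\kappa(x)$. Hence, almost surely,
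$$\text{for each } t<\infty,\qquad \mathcal P^{x,\varepsilon}\cap B_t=\mathcal H_x\cap B_t\quad\text{for all small }\varepsilon.\tag{2}$$
By (H), it follows that
$$\xi^s_x(0,\mathcal P^{x,\varepsilon}\cup\mathcal Y)\to\xi_x(0,\mathcal H_x\cup\mathcal Y)\quad\text{a.s. as }\varepsilon\to0,\ s\to\infty.\tag{3}$$
This holds for $\mathcal Y=\emptyset$, and for $\mathcal Y=\{z\}$ with almost every $z$. The value $s=\infty$ is allowed.

**Proof of (a).** By Mecke, $EF_\lambda/\lambda=\int E\,\xi_x(0,\mathcal P^{x,\varepsilon})\,\kappa(x)\,dx$. Apply (3) and uniform integrability.

Similarly, $E\hat F_n/n=\int E\,\xi_x(0,(\mathcal X_{n-1}-x)/\varepsilon)\,\kappa(x)\,dx$. If $\mathcal P^{x,\varepsilon}$ has $N$ points, then adding or deleting $|N-n+1|$ random points turns it into a copy of $(\mathcal X_{n-1}-x)/\varepsilon$. The expected number of these points in $B_t$ is $O(t^dn^{-1/2})$. By (2) and (H), the score converges in probability to $\xi_x(0,\mathcal H_x)$, and uniform integrability applies again. ∎

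From now on assume (M$_p$) and (S$_p$) with $p>2$. A *cut-off* is a family of measurable functions $t=t_\lambda:A\to(0,\infty]$ that tends to $\infty$ in measure as $\lambda\to\infty$. Let $F^t_\lambda$ be $F_\lambda$ with $\xi_x$ replaced by $\xi_x^{t(x)}$. Thus $F_\lambda^\infty=F_\lambda$.

**Proposition.** *For any two cut-offs $s,t$, we have $\operatorname{Cov}(F^s_\lambda,F^t_\lambda)/\lambda\to\sigma^2$. In particular,*
$$\operatorname{Var}F_\lambda/\lambda\to\sigma^2\qquad\text{and}\qquad\operatorname{Var}(F_\lambda-F_\lambda^t)=o(\lambda).\tag{4}$$

**Proof.** By passing to subsequences, it suffices to consider a sequence $\lambda\to\infty$ along which $s,t\to\infty$ almost everywhere. Write $y=x+\varepsilon z$ and $\mathcal P=\mathcal P^{x,\varepsilon}$, and put
$$a=\xi_x^{s(x)}(0,\mathcal P),\quad a^+=\xi_x^{s(x)}(0,\mathcal P\cup z),\quad b=\xi_y^{t(y)}(z,\mathcal P),\quad b^+=\xi_y^{t(y)}(z,\mathcal P\cup0).$$
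Set all four to zero unless $x,y\in A$. A subscript $0$ denotes their values for $\varepsilon=0$ and $s=t=\infty$. The Mecke formula, applied once to the diagonal terms and twice to the others, gives
$$\frac{\operatorname{Cov}(F^s_\lambda,F^t_\lambda)}{\lambda}=\int E\big[\xi_x^{s(x)}(0,\mathcal P)\,\xi_x^{t(x)}(0,\mathcal P)\big]\kappa(x)\,dx+\iint\big(E[a^+b^+]-Ea\,Eb\big)\kappa(x)\kappa(y)\,dx\,dz.\tag{5}$$

*Domination.* Let $\rho=|z|/2$. Define $a',b'$ like $a,b$, but with radii $\min(s(x),\rho)$ and $\min(t(y),\rho)$. They depend on disjoint balls, so they are independent. By (S$_p$) at $x$ and at $y$, we have $a=a^+=a'$ and $b=b^+=b'$ outside an event of probability at most $2r(\rho)$. All six variables have $L^p$ norm at most $M$. Hölder's inequality therefore gives
$$\big|E[a^+b^+]-Ea\,Eb\big|+E|b^+-b|\le C\,\psi(|z|/2)\,1_A(x).\tag{6}$$
The right side is integrable in $(x,z)$.

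*Convergence.* We claim that for almost every $z$,
$$(a,a^+,b,b^+)\to(a_0,a_0^+,b_0,b_0^+)\quad\text{in }L^2(dx\otimes P).\tag{7}$$
For $a$ and $a^+$, (3) gives convergence almost everywhere. These functions vanish for $x\notin A$ and are bounded in $L^p$, so they converge in $L^2$. The same argument applies to both factors in the first term of (5).

For $b^+$, exchange the roles of the two points:
$$b^+(x,z,\Pi)=a^+(x+\varepsilon z,-z,\Pi-z),$$
where $a^+$ is formed with $t$ in place of $s$. The same identity relates $b$ to $a$. The shift $\Pi\mapsto\Pi-z$ preserves $P$. Translations in $x$ are isometries of $L^2(dx\otimes P)$, and they tend strongly to the identity as $\varepsilon z\to0$. This proves (7).

Since $\kappa(y)\to\kappa(x)$ boundedly for almost every $x$, the $dx$-integrals in (5) converge. By (6) and dominated convergence in $z$, the right side of (5) tends to $\sigma^2$. Bilinearity gives (4). ∎

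The bound (6) passes to the limit. So the integral defining $V(x)$ and, by Mecke, the series defining $\Delta(x)$ converge absolutely for almost every $x$. Moreover $V$ and $E|\Delta|$ are essentially bounded, and
$$E\Delta(x)=Ea_0+\kappa(x)\int E(b_0^+-b_0)\,dz=Ea_0+\kappa(x)\int E(a_0^+-a_0)\,dz.$$
For bounded measurable $f$ and $g$, the score $f(x)\xi_x+g(x)$ again satisfies (H), (M$_p$) and (S$_p$), with the same $r$. Expanding the definitions shows that its $\Delta$ and $V$ are
$$f\Delta+g\qquad\text{and}\qquad f^2V+2fg\,E\Delta+g^2.\tag{8}$$

## 4. Poisson input: proof of (b)

Let $L=\log\lambda$, and tile $\mathbb R^d$ by cubes $Q$ of side $\varepsilon L$. Let $\varepsilon t(x)$ be the distance from $x$ to the boundary of its cube. This defines a cut-off, because $\{x\in A:t(x)\le K\}$ has measure $O(K/L)$.

Write $F^t_\lambda=\sum_QS_Q$, where $S_Q$ collects the scores of the $N_Q$ points in $Q$. Each $S_Q$ depends only on $\mathcal P_\lambda\cap Q$, so the $S_Q$ are independent. Fix $q\in(2,p)$. By Jensen, Mecke and Hölder,
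$$E|S_Q|^q\le\lambda\int_Q E\Big[(N_Q+1)^{q-1}\big|\xi_x^{t(x)}(x/\varepsilon,\mathcal P_\lambda/\varepsilon)\big|^q\Big]\kappa(x)\,dx\le CL^{d(q-1)}\lambda\int_Q\kappa,$$
since $N_Q$ is Poisson with mean $O(L^d)$. Hence $\sum_QE|S_Q-ES_Q|^q=o(\lambda^{q/2})$.

By the Proposition and Lyapunov's theorem, $(F^t_\lambda-EF^t_\lambda)/\sqrt\lambda\Rightarrow\mathcal N(0,\sigma^2)$; the case $\sigma=0$ is immediate. By (4), the same limit holds for $F_\lambda$. ∎

## 5. Binomial input: proof of (c)

Let $N$ be the number of points of $\mathcal P_n$. Given $N=n$, the process $\mathcal P_n$ has the law of $\mathcal X_n$. For a statistic that ignores a region of positive mass, this conditioning has a bounded likelihood ratio. We treat that case first.

**Step 1. Suppose that $\xi_x=0$ for all $x$ in an open set of positive $\kappa$-mass.**

Choose a ball $B_{2\delta}(x_0)$ in that set such that $U=\mathbb R^d\setminus B_\delta(x_0)$ has mass $u\in(0,1)$. Let $T_n=F_n^t$ with the constant cut-off $t=\delta n^{1/d}$, and let $\hat T_n$ be the same statistic of $\mathcal X_n$. Both depend only on the points in $U$. Let $N_U$ count the points of $\mathcal P_n$ in $U$, and put
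$$Z_n=\frac{T_n-ET_n}{\sqrt n},\qquad \hat Z_n=\frac{\hat T_n-ET_n}{\sqrt n},\qquad Y_n=\frac{N_U-un}{\sqrt n}.$$

Apply (b) to the scores $c_1\xi_x+c_21_U(x)$. By (4), (8) and the Cramér–Wold device, $(Z_n,Y_n)$ converges in law to a centred Gaussian pair $(Z,Y)$ with
$$\operatorname{Var}Z=\sigma^2,\qquad\operatorname{Var}Y=u,\qquad\operatorname{Cov}(Z,Y)=\alpha.$$
Here we used that $\Delta$ vanishes off $U$. Since also $EZ_n^2\to EZ^2$, the variables $Z_n^2$ are uniformly integrable.

The count $N-N_U$ is Poisson with mean $(1-u)n$ and is independent of $\mathcal P_n\cap U$. So (1) gives
$$w_n:=\frac{P(N=n\mid\mathcal P_n\cap U)}{P(N=n)}=w(Y_n)+o(1),\qquad w(y)=\frac{e^{-y^2/(2(1-u))}}{\sqrt{1-u}},$$
with an error that is uniform over all outcomes. For bounded continuous $\phi$, it follows that
$$E\phi(\hat Z_n)=E[\phi(Z_n)w_n]\to E[\phi(Z)w(Y)].$$

Write $Z=(\alpha/u)Y+Z'$, where $Z'$ is independent of $Y$ and has variance $\sigma^2-\alpha^2/u$. The weight $w$ turns the law $\mathcal N(0,u)$ of $Y$ into $\mathcal N(0,u(1-u))$. The limit law of $\hat Z_n$ is therefore centred normal, with variance
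$$\sigma^2-\frac{\alpha^2}{u}+\frac{\alpha^2}{u^2}\,u(1-u)=\sigma^2-\alpha^2.$$
The weights $w_n$ are uniformly bounded, so the $\hat Z_n^2$ are uniformly integrable. In particular, $E\hat Z_n\to0$.

It remains to remove the cut-off. For $j=1,2$, Hölder's inequality gives $E|(\xi_x-\xi_x^t)(0,\mathcal P^{x,\varepsilon})|^j\le C\psi(t)$. Using Jensen, $P(N=n)\ge c/\sqrt n$ and Mecke, we get
$$E|\hat F_n-\hat T_n|^j\le\frac{n^{j-1}}{P(N=n)}\,E\sum_{x\in\mathcal P_n}\big|(\xi_x-\xi_x^t)(x/\varepsilon,\mathcal P_n/\varepsilon)\big|^j\le Cn^{j+1/2}\,\psi(\delta n^{1/d}).\tag{9}$$
Monotonicity and the integrability condition in (S$_p$) imply $\psi(t)=o(t^{-d})$. So (9) is $o(\sqrt n)$ for $j=1$. Hence $(\hat F_n-E\hat F_n)/\sqrt n-\hat Z_n\to0$ in $L^1$, which proves the central limit theorem in this case.

**Step 2. General scores.**

Take a small ball $B$ of positive mass, and split $\xi_x=1_{B^c}(x)\xi_x+1_B(x)\xi_x$. Step 1 applies to both parts. Call their limiting variances $v'$ and $v''$. Since $|e^{i(\beta+\gamma)}-e^{i\beta}|\le\min(2,|\gamma|)$,
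$$\limsup_{n\to\infty}\Big|E\,e^{i\theta(\hat F_n-E\hat F_n)/\sqrt n}-e^{-\theta^2v'/2}\Big|\le|\theta|\sqrt{v''}.$$
As $B$ shrinks, (8) shows that $v'\to\sigma^2-\alpha^2$ and $v''\to0$. The central limit theorem follows.

**Step 3. Variances.**

It suffices to show that $(\hat F_n-E\hat F_n)^2/n$ is uniformly integrable.

Under (B2), the bound (9) is $o(n)$ for $j=2$. Step 1 then gives uniform integrability for each of the two parts in Step 2, and hence for their sum.

Under (B1), let $G_i=F_n(\mathcal X_n)-F_n(\mathcal X_n\setminus X_i)$. The martingale differences of $\hat F_n$ are
$$d_i=E[G_i\mid X_1,\dots,X_i]-E[G_i\mid X_1,\dots,X_{i-1}].$$
They are bounded in $L^4$, so Burkholder's inequality gives $\|\hat F_n-E\hat F_n\|_4=O(\sqrt n)$. ∎

## 6. Nondegeneracy: proof of (d)

By (8), replacing $\xi$ by $\xi-\alpha$ replaces $\sigma^2$ by $\sigma^2-\alpha^2$, and $\Delta$ by $\Delta-\alpha$. So it suffices to show that $\sigma=0$ forces $\Delta(X)=0$ almost surely.

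Let $\eta$ be any bounded score with $\eta=\eta^K$ for some finite $K$. Consider its compensated sum, known as a Kabanov–Skorohod integral:
$$J=\sum_{x\in\mathcal P_\lambda}\eta_x(x/\varepsilon,\mathcal P_\lambda/\varepsilon)-\lambda\int\eta_x(x/\varepsilon,\mathcal P_\lambda/\varepsilon)\,\kappa(x)\,dx.$$
By Mecke, $EJ=0$. Split $J$ over the $O(\lambda)$ grid cubes of side $\varepsilon$ that meet $A$. Each term has bounded second moment and is independent of all but boundedly many others. Hence $EJ^2=O(\lambda)$.

Use the notation of Section 3 with $s=t=\infty$. Two applications of Mecke give
$$\begin{aligned}\frac{E[F_\lambda J]}{\lambda}&=\int E\Big[\big(F_\lambda(\mathcal P_\lambda\cup x)-F_\lambda\big)\,\eta_x(x/\varepsilon,\mathcal P_\lambda/\varepsilon)\Big]\kappa(x)\,dx\\&=\int E\big[a\,\eta_x(0,\mathcal P)\big]\kappa(x)\,dx+\iint E\big[(b^+-b)\,\eta_x(0,\mathcal P\cup z)\big]\kappa(x)\kappa(y)\,dx\,dz,\end{aligned}$$
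where $a=\xi_x(0,\mathcal P)$ in the first term. By (2), (6), (7) and Mecke for $\mathcal H_x$, this tends to $E[\Delta(X)\,\eta_X(0,\mathcal H_X)]$.

If $\sigma=0$, then Cauchy–Schwarz gives $E[F_\lambda J]=\operatorname{Cov}(F_\lambda,J)=o(\lambda)$. So $\Delta(X)$ is orthogonal to every bounded function of $(X,\mathcal H_X\cap B_K)$, for every $K$. As $\Delta(X)$ is an integrable function of $(X,\mathcal H_X)$, it vanishes almost surely. ∎

## 7. Recovering the statements of Baryshnikov and Yukich

In this section, two-part numbers refer to [BY].

**Hypotheses.** A density that is continuous on a compact convex support satisfies our assumptions on $\kappa$.

Definition 2.1 gives (H) when applied to constant intensities. Applied to the intensity $\kappa(\varepsilon\,\cdot)$, it gives the stability required in (S$_p$). Polynomial stabilization is exactly the integrability condition in (S$_4$). Exponential stabilization gives (S$_p$) and (B2) for every $p>2$. For scores that depend on $x$, these conditions apply to the scores $\xi_x$ uniformly in $x$, as in the proof of their Lemma 4.1.

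Definition 2.2, with its accompanying convention on truncated scores, gives (M$_p$). The bounded moments condition (2.5), which [BY] also assume for the $f$-weighted functional, gives (B1) on taking $m=n-1$.

Condition (2.2) also supplies the binomial moment bound in (a). Its supremum runs over all finite added sets, and $\mathcal P_1$ is empty with probability $1/e$. So it bounds the $p$th moment of the score on every finite configuration. This strong feature of (2.2) is used nowhere else.

**The constants.** Our $V(x)$ is their $V^\xi(x,\kappa(x))$. Their $D^\xi$ is the mean of the limiting add-one cost $\Delta^\xi$ of $H_x(\mathcal Y)=\sum_{z\in\mathcal Y}\xi_x(z,\mathcal Y)$. In Theorem 2.5 the parameter $x$ must be held fixed in this sum, as it is in their $V^\xi$; otherwise that theorem, applied to $f(x)\xi$, would conflict with Theorem 2.2.

We check that $\Delta^\xi=\Delta(x)$ almost surely, for almost every $x$. Their strong stabilization assumption implies
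$$H_x\big((\mathcal H_x\cap B_l)\cup0\big)-H_x(\mathcal H_x\cap B_l)\to\Delta^\xi\qquad(l\to\infty).$$
The left side is the expression defining $\Delta(x)$, with $\mathcal H_x\cap B_l$ in place of $\mathcal H_x$. By (H) and Mecke, its finitely many terms with $|z|\le K$ converge almost surely to those of $\Delta(x)$. By Mecke and Definition 2.1 for balls, the probability that some term with $|z|>K$ is nonzero is at most $\kappa(x)\int_{|z|>K}r(|z|)\,dz$, where $r$ is the tail function for balls. This bound is uniform in $l$ and tends to zero as $K\to\infty$. The two limits therefore agree.

**Conclusions.** Apply the Theorem to $f(x)\xi_x$, and use (8) and the Cramér–Wold device. The centred and rescaled random measures converge to Gaussian fields. The covariance is
$$\int f_1f_2\,V\kappa$$
for Poisson input, and
$$\int f_1f_2\,V\kappa-\int f_1\,(E\Delta)\,\kappa\ \int f_2\,(E\Delta)\,\kappa$$
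for binomial input. Parts (a) and (b) give Theorems 2.1 and 2.4. Parts (a), (c) and (d) give Theorems 2.2 and 2.5, and the marked version, Theorem 2.3.
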